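\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\med}{med}
\allowdisplaybreaks

\begin{document}

\title[Harnack inequalities for SDEs with cylindrical noise]
{Harnack inequalities for SDEs driven by cylindrical stable processes:
counterexamples and a short proof of a corrected theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Harnack and log-Harnack inequalities stated by L.~Wang and
X.~Zhang for SDEs driven by anisotropic subordinated Brownian motions are false
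in every dimension $d\geq2$. Under the same hypotheses we prove a corrected
theorem, by a short argument which uses no stochastic calculus. It gives the
original inequalities when one clock is slower than all the others. For
cylindrical $\alpha$-stable noise it gives them up to a constant factor if
$\alpha>1$, or if the drift is Lipschitz or log-Lipschitz. For $\alpha<1$, high
dimension and general drifts, no constant factor suffices.
\end{abstract}

\maketitle

\section{Introduction}

We study the stochastic differential equation (SDE) in $\mR^d$
\begin{align}\label{SDE}
\dif X_t=b(X_t)\dif t+\dif L_t,\quad X_0=x,\qquad
L_t=W_{S(t)}:=\big(W^1_{S_1(t)},\dots,W^d_{S_d(t)}\big).
\end{align}
Here $W$ is a standard Brownian motion, and $S$ is an independent L\'evy process
whose components are subordinators, with drifts $\vartheta_j\geq0$ and with
$S_j(t)>0$ a.s.\ for $t>0$. Write $\|x\|:=\sum_j|x_j|$. Throughout, $b$ is
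continuous and
\begin{align}\label{Cb}
(x_j-y_j)(b_j(x)-b_j(y))\leq|x_j-y_j|\,\rho(\|x-y\|),\quad j=1,\dots,d,
\end{align}
where $\rho$ lies in the class $\sU$ of continuous nondecreasing functions
$(0,\infty)\to(0,\infty)$ which grow at most linearly and satisfy
$\int_{0+}\dif s/\rho(s)=\infty$. We put $\rho(0):=0$ and
$P_tf(x):=\mE f(X_t(x))$.

For $T>0$, $x\neq y$ and a random variable $\Lambda\in[0,\infty]$, we are
concerned with the inequalities
\begin{align}
P_T\log f(y)&\leq\log P_Tf(x)+\tfrac12\mE\Lambda,\label{LH}\\
(P_Tf(y))^p&\leq P_Tf^p(x)
\left(\mE\exp\left[\frac{p\Lambda}{2(p-1)^2}\right]\right)^{p-1},
\quad p>1,\label{PH}
\end{align}
for all bounded measurable $f$, with $f>0$ in \eqref{LH} and $f\geq0$ in
\eqref{PH}. If the expectation involving $\Lambda$ is infinite, the inequality
asserts nothing.

Inequalities of the type \eqref{PH} go back to F.-Y.~Wang \cite{Wa1}. The book
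\cite{Wa2} describes their applications and the usual proof by coupling and
Girsanov's theorem. For a single clock $S_1=\dots=S_d$ they were obtained by
F.-Y.~Wang and J.~Wang \cite{WW} by freezing and smoothing the clock, following
X.~Zhang \cite{Zh}. See \cite{DS} for fractional noise, and \cite{CW} for recent
sharper bounds for rotationally invariant stable noise. For different clocks,
the main theorem of L.~Wang and X.~Zhang \cite[Theorem 1.1]{WZ} asserts that
\eqref{Cb} implies \eqref{LH} and \eqref{PH} with $\Lambda$ equal to
\begin{align}\label{L0}
\Lambda_0:=\Gamma_\rho^2(dT,\|x-y\|)\sum_jS_j(T)^{-1},
\end{align}
where
$$
\Gamma_\rho(t,r):=r+t\rho\big(G_\rho^{-1}(G_\rho(r)+t)\big),\qquad
G_\rho(r):=\int_1^r\frac{\dif s}{\rho(s)}.
$$
(All references to \cite{WZ} are to its arXiv version.) Our aim was a simpler
proof of this assertion. No proof at full strength can be given, because the
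assertion is false.

\begin{theorem}\label{False}
Let $T=1$.
\begin{enumerate}[(i)]
\item For every $d\geq2$ there are independent clocks $S_j$ and a linear drift
$b$, satisfying \eqref{Cb} with a linear $\rho$, such that \eqref{LH} with
$\Lambda=\Lambda_0$ fails for some $x,y,f$.
\item Let $\alpha>0$, $\beta\geq0$ and $\alpha+\beta<1$. Let $k$ be an integer
with $k(1-\alpha-\beta)>1-\beta$, let $d\geq2k-1$, and let the $S_j$ be i.i.d.\
$\alpha/2$-stable subordinators. For every $A>0$ there are a Lipschitz drift $b$
and $\rho\in\sU$, satisfying \eqref{Cb} with $\rho(s)/s^\beta$ nondecreasing,
such that \eqref{LH} with $\Lambda=A\Lambda_0$ fails for some $x,y,f$.
\item If each $S_j(t)$ is replaced by $S_j(t)+\eps t$ with $\eps>0$ small, these
examples also violate the corresponding inequality \eqref{PH} for all large $p$.
\end{enumerate}
\end{theorem}

For instance, (ii) applies with $d=3$, $\alpha<1/2$ and $\beta=0$. The error in
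\cite{WZ} is in Lemma 2.3, according to which two coupled coordinates $X^j,Y^j$
stay equal after their meeting time $\tau_j$. The coupling force in that
coordinate is switched off at $\tau_j$, so afterwards
$$
X^j_t-Y^j_t=\int_{\tau_j}^t\big(b_j(X_s)-b_j(Y_s)\big)\dif s.
$$
This need not vanish while other coordinates are still apart: take
$b(x)=(x_2,0)$, $x_1=y_1$ and $x_2\neq y_2$. We have not found this error noted
in the literature.

A correct bound has to pay for the differences which the drift creates anew.
To measure them, set
$$
\Phi_t(r):=G_\rho^{-1}(G_\rho(r)+d\,t),\qquad \Phi_t(0):=0.
$$
This is the flow of $\dot r=d\,\rho(r)$. Hence $\Phi_t(r)$ and $\Phi_t(r)-r$ are
nondecreasing in both variables, $\Phi_t(0+)=0$, and
$\Phi_T(r)\leq\Gamma_\rho(dT,r)$. The corrected statement, which is our main
theorem, reads as follows.

\begin{theorem}\label{Main}
Assume \eqref{Cb}, and let $T>0$ and $r:=\|x-y\|>0$. Then \eqref{LH} and
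\eqref{PH} hold with each of the following choices of $\Lambda$.
\begin{enumerate}[(i)]
\item For any deterministic sequence $0=t_0<t_1<t_2<\cdots\leq T$,
\begin{align}\label{L1}
\Lambda=\sum_{n\geq0}\frac{r_n^2}{\min_j\big(S_j(t_{n+1})-S_j(t_n)\big)},
\end{align}
where $r_0:=r$ and $r_{n+1}:=\Phi_{t_{n+1}-t_n}(r_n)-r_n$.
\item $\Lambda=\Phi_T(r)^2/S_*(T)$, where
$S_*(t):=t\min_j\vartheta_j+\sum_{s\leq t}\min_j\Delta S_j(s)$ is the common
part of the clocks.
\end{enumerate}
\end{theorem}

If for some $k$ all the processes $S_j-S_k$ are nondecreasing, then $S_*=S_k$
and (ii) contains the assertion of \cite{WZ} with its exact constants. This
covers $d=1$ and proportional clocks. For cylindrical stable noise, (i) has the
following consequence.

\begin{theorem}\label{Stable}
Let the $S_j$ be independent $\alpha_j/2$-stable subordinators,
$\alpha_j\in(0,2)$, and put $\alpha:=\min_j\alpha_j$. Assume \eqref{Cb}, with
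$\rho(s)/s^\beta$ nondecreasing for some $\beta\in[0,1)$ such that
$\alpha+\beta>1$. Then \eqref{LH} and \eqref{PH} hold with
$$
\Lambda=C\,\Phi_T(\|x-y\|)^2\sum_jS_j(T)^{-1}\leq C\Lambda_0,
$$
where $C$ depends only on $\alpha$ and $\beta$.
\end{theorem}

\begin{proof}
Put $r:=\|x-y\|$ and $R:=\Phi_T(r)$. The flow $\Phi$ goes from $s$ to $3s/2$ in
time $J(s):=d^{-1}\int_1^{3/2}s\,\dif u/\rho(su)$, and $J(s)/s^{1-\beta}$ is
nonincreasing. Let $\tau:=T\wedge J(r)$. Summing $J((3/2)^ir)$ over the $i\geq0$
with $(3/2)^ir\leq R$ gives $T\leq C(R/r)^{1-\beta}J(r)$, and so
$T/\tau\leq C(R/r)^{1-\beta}$.

Apply Theorem \ref{Main}(i) with $t_n:=(1-2^{-n(1-\beta)})\tau$. Since
$h_n:=t_{n+1}-t_n\leq J(2^{-n}r)$, induction gives $r_n\leq2^{-n}r$. With
$w_n:=r_n^2(T/h_n)^{2/\alpha}$ and $\gamma:=(1-\beta)/\alpha<1$, we get
$$
w:=\sum_nw_n\leq Cr^2(R/r)^{2\gamma}\sum_n4^{-n(1-\gamma)}\leq CR^2.
$$
The series \eqref{L1} is at most $\sum_nw_nY_n$, where
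$$
Y_n:=(h_n/T)^{2/\alpha}\sum_j\big(S_j(t_{n+1})-S_j(t_n)\big)^{-1}.
$$
By scaling, each $Y_n$ is stochastically dominated by $Y:=\sum_jS_j(T)^{-1}$.
Hence, for convex nondecreasing $F$,
$$
\mE F\Big(\sum_nw_nY_n\Big)\leq\sum_n\frac{w_n}{w}\,\mE F(wY_n)\leq\mE F(CR^2Y).
$$
Take $F$ linear for \eqref{LH} and exponential for \eqref{PH}.
\end{proof}

\begin{remark}\rm
If $\alpha>1$ we may take $\beta=0$, so every $\rho\in\sU$ is allowed. For every
$\alpha$, the moduli $\rho(s)=Ks$ and $\rho(s)=Ks\log(\e^{1/(1-\beta)}+1/s)$ are
allowed, with $\beta$ close to $1$. By Theorem \ref{False}(ii), the conclusion
fails if $\alpha+\beta<1$ and $d$ is large. The threshold $\alpha+\beta=1$ is
familiar from SDEs with H\"older drifts \cite{TTW,CHZ}. We do not settle the
borderline case, nor whether one can take $C=1$ in Theorem \ref{Stable}.

For $\rho(s)=Ks$, Theorem \ref{Stable} also restores a gradient estimate of the
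kind stated in \cite[Theorem 1.2]{WZ}: for bounded measurable $g$,
$$
\limsup_{y\to x}\frac{|P_Tg(y)-P_Tg(x)|^2}{\|x-y\|^2}
\leq C\e^{2KdT}\big[P_Tg^2(x)-(P_Tg(x))^2\big]\sum_j\mE S_j(T)^{-1}.
$$
The deduction is the standard one: put $f=\exp(\pm\lambda\|x-y\|g)$ in
\eqref{LH}, expand to second order as $y\to x$, and optimize over $\lambda>0$.
\end{remark}

We prove Theorem \ref{Main} in Section 2 and Theorem \ref{False} in Section 3.
As in \cite{Zh,WW,WZ} we freeze the clocks, but we approximate them by step
functions. The solution then alternates between an ODE flow and Gaussian jumps.
Thus no coupled SDE, stopping time, Girsanov theorem or mollification of $b$ is
needed. The bookkeeping is a version, for test functions, of the shifted R\'enyi
divergence of Feldman, Mironov, Talwar and Thakurta \cite{FMTT}. Altschuler and
Chewi \cite{AC} connected that technique with Harnack inequalities, and Bravo,
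Flores-Mella and Guzm\'an \cite{BFG} extended it to maps with a modulus of
continuity. What we add to it is to follow each coordinate separately and to
iterate on shrinking time intervals.

\section{Proof of Main Theorem}

We start from a deterministic stability estimate.

\begin{lemma}\label{ODE}
Let $w,\tilde w:[0,T]\to\mR^d$ be bounded and measurable, and let
$$
X_t=x+\int_0^tb(X_s)\dif s+w_t,\qquad
\tilde X_t=y+\int_0^tb(\tilde X_s)\dif s+\tilde w_t.
$$
Put $Z:=(\tilde X-\tilde w)-(X-w)$ and
$\delta:=\int_0^T\|b(X_s+\tilde w_s-w_s)-b(X_s)\|\dif s$. If $\|x-y\|\leq r$,
then $\|Z_t\|\leq\Phi_t(r+\delta)$. If moreover $w=\tilde w$, then
\begin{align}\label{Co}
|Z^j_t|\leq|x_j-y_j|+\frac{\Phi_t(r)-r}{d},\quad j=1,\dots,d.
\end{align}
\end{lemma}

\begin{proof}
We may assume $r>0$. The function $Z=\tilde X-(X+\tilde w-w)$ is absolutely
continuous, and by \eqref{Cb}, for almost every $t$,
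\begin{align}\label{Dz}
\frac{\dif}{\dif t}|Z^j_t|\leq\rho(\|Z_t\|)+|b_j(X_t+\tilde w_t-w_t)-b_j(X_t)|.
\end{align}
Hence $\|Z_t\|\leq H(t):=r+\delta+d\int_0^t\rho(\|Z_s\|)\dif s$. As in Bihari's
inequality, $(G_\rho\circ H)'\leq d$, so $H(t)\leq\Phi_t(r+\delta)$. When
$w=\tilde w$, insert this bound in \eqref{Dz} and integrate to get \eqref{Co}.
\end{proof}

The same computation gives
$\frac{\dif}{\dif t}\|X_t-w_t\|\leq d\,\rho(\|X_t-w_t\|)+\|b(w_t)\|$. So the
local solutions given by Carath\'eodory's theorem do not explode. By the lemma
they are unique and continuous in $x$.

Fix $p>1$. For $B\subset\mR^d$, write $g\leq_Bf$ if $g(x+u)\leq f(x)$ for all
$x\in\mR^d$ and $u\in B$. We say that a Markov operator $Q$ preserving
$C_b(\mR^d)$ \emph{takes $A$ to $B$ at cost $c$} if, for all nonnegative
$f,g\in C_b(\mR^d)$,
\begin{align}\label{Def}
g\leq_Bf\quad\Longrightarrow\quad
Qg\leq_A\e^{\frac{c}{2(p-1)}}(Qf^p)^{1/p}.
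\end{align}
This property persists if $B$ or $c$ is enlarged. Applying \eqref{Def} twice
shows that \emph{costs add}: if $Q$ takes $A$ to $B$ at cost $c$, and $Q'$ takes
$B$ to $B'$ at cost $c'$, then $QQ'$ takes $A$ to $B'$ at cost $c+c'$.

Let $\ell=(\ell_1,\dots,\ell_d)$ be deterministic, with each $\ell_j$
nondecreasing and right continuous, and $\ell(0)=0$. Denote by $P^\ell_{s,t}$
the transition operators of
$$
\dif X^\ell_t=b(X^\ell_t)\dif t+\dif W_{\ell(t)}.
$$
They preserve $C_b(\mR^d)$ by Lemma \ref{ODE}. Let $B_r:=\{u:\|u\|\leq r\}$.
Everything follows from one estimate.

\begin{theorem}\label{Key}
Let $s<t$ and $\sigma:=\min_j(\ell_j(t)-\ell_j(s))>0$. For $0<a\leq r$, the
operator $P^\ell_{s,t}$ takes $B_r$ to $B_{\Phi_{t-s}(r)-a}$ at cost
$a^2/\sigma$.
\end{theorem}

In the proof we shift time so that $s=0$.

\subsection{$\ell$ being a step function}
For $z\in[0,\infty)^d$ let $[z]:=\prod_j[-z_j,z_j]$, and let
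$\one:=(1,\dots,1)$.

\begin{lemma}\label{Steps}
\begin{enumerate}[(i)]
\item If $\|z\|\leq r$, then running the ODE $\dot x=b(x)$ for a time $h$ takes
$[z]$ to $[z+d^{-1}(\Phi_h(r)-r)\one]$ at cost $0$.
\item Let $\xi$ have independent components $\xi_j\sim N(0,v_j)$, $v_j\geq0$.
Let $\kappa_j\geq0$ and $z'_j:=z_j-\kappa_jv_j\geq0$. Then adding $\xi$ takes
$[z]$ to $[z']$ at cost $\sum_j\kappa_j^2v_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is \eqref{Co}. For (ii), write $u\in[z]$ as $u_j=u'_j+k_jv_j$ with
$u'\in[z']$ and $|k_j|\leq\kappa_j$. Put
$\mathcal E:=\exp\sum_j(k_j\xi_j-k_j^2v_j/2)$. If $g\leq_{[z']}f$, translating
the Gaussian density gives
$$
\mE g(x+u+\xi)=\mE[\mathcal E\,g(x+u'+\xi)]\leq\mE[\mathcal E\,f(x+\xi)].
$$
Now use H\"older's inequality and
$\|\mathcal E\|_{L^{p/(p-1)}}=\exp\big(\frac{1}{2(p-1)}\sum_jk_j^2v_j\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Key} for step functions]
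The ball $B_r$ is the union of the boxes $[z]$ with $\|z\|=r$, so it suffices to
start from one such box. Set
$$
\kappa_j:=\frac{az_j}{r\ell_j(t)},\qquad
z_j(u):=z_j-\kappa_j\ell_j(u)+\frac{\Phi_u(r)-r}{d},\quad 0\leq u\leq t.
$$
Then $z_j(u)\geq0$, $\|z(u)\|\leq\Phi_u(r)$ and $\|z(t)\|=\Phi_t(r)-a$. On an
interval $[u,u')$ where $\ell$ is constant, $X^\ell$ follows the ODE. By Lemma
\ref{Steps}(i), with $\Phi_u(r)$ in place of $r$, this takes $[z(u)]$ to
$[z(u'-)]$ at cost $0$. By Lemma \ref{Steps}(ii), a jump at time $u$ takes
$[z(u-)]$ to $[z(u)]$ at cost $\sum_j\kappa_j^2\Delta\ell_j(u)$. Therefore
$P^\ell_{0,t}$ takes $[z]$ to $[z(t)]\subset B_{\Phi_t(r)-a}$ at cost
\begin{equation*}
\sum_j\kappa_j^2\ell_j(t)=\frac{a^2}{r^2}\sum_j\frac{z_j^2}{\ell_j(t)}
\leq\frac{a^2}{\sigma}.\qedhere
\end{equation*}
\end{proof}

\subsection{General $\ell$}

\begin{proof}[Proof of Theorem \ref{Key}]
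The step functions $\ell^m(u):=\ell(\frac tm\lfloor\frac{mu}t\rfloor)$ satisfy
$\ell^m(t)=\ell(t)$, and they converge to $\ell$ outside a countable set. So for
each Brownian path, $W_{\ell^m(u)}\to W_{\ell(u)}$ boundedly and almost
everywhere on $[0,t]$. Since $b$ is continuous, the quantity $\delta$ in Lemma
\ref{ODE} tends to $0$, and $X^{\ell^m}_t(x)\to X^\ell_t(x)$. As $f$ and $g$ are
bounded and continuous, \eqref{Def} passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Condition on $S=\ell$. Almost surely each $\ell_j$ is strictly increasing, and
we may assume $\Lambda<\infty$. Put $R:=\Phi_T(r)$. We claim that
\begin{align}\label{Claim}
P^\ell_{0,T}\text{ takes $B_r$ to $B_\eps$ at cost $\Lambda$, for every }\eps>0.
\end{align}

In case (i), apply Theorem \ref{Key} on $[t_n,t_{n+1}]$ with $a=r_n$ for $n<N$.
On $[t_N,T]$ use Lemma \ref{ODE} with $w=\tilde w$, which costs nothing by
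Jensen's inequality. Thus $P^\ell_{0,T}$ takes $B_r$ to $B_{\Phi_T(r_N)}$ at
cost $\Lambda$. Since $r_n\leq\Phi_{t_n}(r)$, we have
$r_{n+1}\leq d\,(t_{n+1}-t_n)\rho(R)\to0$, and \eqref{Claim} follows.

In case (ii), cut $[0,T]$ into $N$ intervals of length $h=T/N$. Let $\sigma_n$,
$0\leq n<N$, be the smallest increment of the $\ell_j$ on the $n$th interval, so
that $\sum_n\sigma_n\geq S_*(T)$. With $\kappa:=R/S_*(T)$, apply Theorem
\ref{Key} successively with
$$
r_0:=r,\qquad a_n:=r_n\wedge\kappa\sigma_n,\qquad r_{n+1}:=\Phi_h(r_n)-a_n.
$$
As $\Phi_h(s)-s$ is nondecreasing in $s$, induction gives
$r_n+\sum_{i<n}a_i\leq\Phi_{nh}(r)$. So the total cost is at most
$\kappa\sum_na_n\leq\kappa R=\Lambda$. If $a_n=\kappa\sigma_n$ for all $n$, then
$r_N\leq R-\sum_na_n\leq0$. Otherwise $a_n=r_n$ for some $n$. Then
$r_{n+1}\leq dh\rho(R)$, and hence $r_N\leq\Phi_T(dh\rho(R))$. Letting
$N\to\infty$ proves \eqref{Claim}.

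A bounded Lipschitz function $f\geq0$ satisfies
$f\leq_{B_\eps}f+\eps\,\mathrm{Lip}(f)$. So \eqref{Claim} gives, as
$\eps\downarrow0$,
\begin{align}\label{Cond}
P^\ell_{0,T}f(y)\leq\e^{\frac{\Lambda}{2(p-1)}}
\big(P^\ell_{0,T}f^p(x)\big)^{1/p}.
\end{align}
This extends to bounded measurable $f\geq0$ by approximation in $L^p$ of the sum
of the laws of $X^\ell_T(x)$ and $X^\ell_T(y)$. Averaging over $S$ with
H\"older's inequality gives \eqref{PH}. For $f>0$, Jensen's inequality and
\eqref{Cond} yield
$$
P^\ell_{0,T}\log f(y)\leq p\log P^\ell_{0,T}f^{1/p}(y)
\leq\log P^\ell_{0,T}f(x)+\frac{p\Lambda}{2(p-1)}.
$$
Let $p\to\infty$ and average over $S$, using Jensen's inequality once more, to
obtain \eqref{LH}.
\end{proof}

\section{Proof of Theorem \ref{False}}

Both examples use the fact that adding $-Mx_j$ to $b_j$ preserves \eqref{Cb},
however large $M>0$ is.

\subsection{$b$ being linear}
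In this example the second coordinate records the recent past of the first.

\begin{proof}[Proof of Theorem \ref{False}(i)]
For large $M$ let
$$
b_2(x):=M^{-2}x_1-Mx_2,\qquad b_j:=0\ \ (j\neq2),\qquad\rho(s):=M^{-2}s.
$$
Then \eqref{Cb} holds. Let $S_1(t)=t$, let $S_j(t)=M^2t$ for $j\geq3$, and let
$S_2$ be the gamma subordinator with $\mE\e^{-uS_2(t)}=(1+M^2u)^{-2t}$.
Integrating in $u$ gives $\mE S_2(1)^{-1}=M^{-2}$. For $x=0$ and
$y=h(1,M^{-3},0,\dots,0)$ we therefore have $\mE\Lambda_0=C_Mh^2$, where
$$
C_M=(1+M^{-3})^2\big(1+dM^{-2}\e^{d/M^2}\big)^2\big(1+(d-1)M^{-2}\big)
=1+O(M^{-2}).
$$

From either starting point, $D_t:=X^1_t-M^3X^2_t$ satisfies $D_0=0$ and
$\dif D_t=-MD_t\dif t+\dif W^1_t-M^3\dif L^2_t$. So in both cases
$$
D_1=\int_0^1\e^{-M(1-s)}\big(\dif W^1_s-M^3\dif L^2_s\big).
$$
This variable is symmetric. Since
$\mE\e^{\mathrm{i}\lambda L^2_t}=(1+M^2\lambda^2/2)^{-2t}$,
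$$
\mE\cos(\sqrt MD_1)=\exp\left\{-\frac{1-\e^{-2M}}{4}
-2\int_0^1\log\Big(1+\tfrac12M^9\e^{-2Ms}\Big)\dif s\right\}.
$$
Splitting the integral at $s=5M^{-1}\log M$ shows that it is
$O(M^{-1}\log^2M)$. Gaussian integration by parts in $W^1$, which is independent
of $L^2$, now gives
$$
\gamma:=\mE\big[W^1_1\sin(\sqrt MD_1)\big]
=\frac{1-\e^{-M}}{\sqrt M}\,\mE\cos(\sqrt MD_1)\sim\frac{\e^{-1/4}}{\sqrt M}.
$$
Hence we can fix $M$ so that $1+\gamma^2>C_M$.

Let $g(u):=u_1-\gamma\sin(\sqrt M(u_1-M^3u_2))$. Then $g(X_1(x))=\zeta$ and
$g(X_1(y))=h+\zeta$, where $\zeta:=W^1_1-\gamma\sin(\sqrt MD_1)$. The variable
$\zeta$ has all exponential moments, $\mE\zeta=0$ and
$\mE\zeta^2\leq1-\gamma^2$. For $f=\e^{hg}$, as $h\downarrow0$,
$$
P_1\log f(y)-\log P_1f(x)=h^2-\log\mE\e^{h\zeta}
\geq\tfrac12(1+\gamma^2)h^2-O(h^3).
$$
This exceeds $\frac12\mE\Lambda_0$ for small $h$. By dominated convergence the
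strict inequality persists when $g$ is replaced by $(-n)\vee(g\wedge n)$ with
$n$ large.
\end{proof}

\subsection{$L$ being cylindrical $\alpha$-stable}
Here the drift stores the sign of the starting point in every coordinate and
repairs damaged coordinates by majority vote, in the spirit of von Neumann
\cite{vN}.

\begin{proof}[Proof of Theorem \ref{False}(ii)]
Let $\med(x)$ be the median of $x_1,\dots,x_{2k-1}$. For $\eta\in(0,1)$ put
$M:=\eta^{\beta-1}$ and
$$
\psi(x):=(-1)\vee\Big(\frac{4\med(x)}{\eta}\wedge1\Big),\qquad
b_j(x):=M\big(\eta\psi(x)-x_j\big).
$$
With $s=\|x-y\|$ we have
$$
M\eta|\psi(x)-\psi(y)|\leq\min(4Ms,2\eta^\beta)\leq\rho(s):=4\min(Ms,s^\beta).
$$
So $b$ is Lipschitz, \eqref{Cb} holds, $\rho\in\sU$, and $\rho(s)/s^\beta$ is
nondecreasing. Take $y=\eta\one$ and $x=-y$. Since $\rho(s)\leq4(1+s)$,
$\|x-y\|\leq2d$ and $\mE S_j(1)^{-1}<\infty$,
\begin{align}\label{Bd}
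\sup_{0<\eta<1}\mE\Lambda_0<\infty.
\end{align}

By variation of constants, $X_t:=X_t(y)=\eta u_t\one+V_t$, where
$$
u_t:=1-M\int_0^t\e^{-M(t-s)}\big(1-\psi(X_s)\big)\dif s,\qquad
V_t:=\int_0^t\e^{-M(t-s)}\dif L_s.
$$
Let $\mathcal N:=\{t\in[0,1]:|\med(V_t)|>\eta/4\}$, and let $|\mathcal N|$ be
its Lebesgue measure. As $\med(X_t)=\eta u_t+\med(V_t)$, we have $\psi(X_t)=1$
whenever $u_t\geq1/2$ and $t\in[0,1]\setminus\mathcal N$. Thus
$1-u_t\leq2M|\mathcal N|$ up to the first time in $[0,1]$ at which $u$ reaches
$1/2$. If $|\mathcal N|<1/(4M)$, there is no such time. By Markov's inequality
and Fubini's theorem,
\begin{align}\label{Err}
\mP(\psi(X_1)\neq1)\leq\mP(1\in\mathcal N)+4M\int_0^1\mP(t\in\mathcal N)\dif t.
\end{align}

The $V^j_t$ are independent, and $V^j_t$ has the law of $c_tL^j_1$ with
$c_t^\alpha=\int_0^t\e^{-\alpha Ms}\dif s\leq1/(\alpha M)$. The stable tail
bound $\mP(|L^j_1|>s)\leq Cs^{-\alpha}$ gives
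$$
\mP(|V^j_t|>\eta/4)\leq C\eta^{-\alpha}/M=C\eta^{1-\alpha-\beta},
$$
with constants independent of $\eta$ and $t$. If $t\in\mathcal N$, then
$|V^j_t|>\eta/4$ for at least $k$ of the first $2k-1$ indices. Hence
$\mP(t\in\mathcal N)\leq C\eta^{k(1-\alpha-\beta)}$, and by \eqref{Err},
$$
\mP\big(\psi(X_1(y))\neq1\big)\leq C\eta^{k(1-\alpha-\beta)-(1-\beta)}
\longrightarrow0\quad\text{as }\eta\downarrow0.
$$
Since $b$ and $\psi$ are odd and $L$ is symmetric, also
$\mP(\psi(X_1(x))\neq-1)\to0$. For $f=\e^{\lambda\psi}$ with $\lambda>0$ fixed,
it follows that
$$
P_1\log f(y)-\log P_1f(x)\longrightarrow2\lambda.
$$
By \eqref{Bd} we can choose $\lambda$ with
$2\lambda>\frac A2\sup_\eta\mE\Lambda_0$, and then take $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{False}(iii)]
In both examples \eqref{LH} is violated with $\log f$ bounded and continuous.
Replace $S_j(t)$ by $S_j(t)+\eps t$. This decreases $\Lambda_0$, and by Lemma
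\ref{ODE} the new solutions at time $1$ converge to the old ones as
$\eps\downarrow0$. So \eqref{LH} still fails for small $\eps$, and now $\Lambda$
is bounded. Applied to $f^{1/p}$, \eqref{PH} and Jensen's inequality would give
$$
P_1\log f(y)\leq\log P_1f(x)
+(p-1)\log\mE\exp\left[\frac{p\Lambda}{2(p-1)^2}\right].
$$
The last term tends to $\frac12\mE\Lambda$ as $p\to\infty$. Hence \eqref{PH}
fails for all large $p$.
\end{proof}

\end{document}
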